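\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newenvironment{proof}{\par\addvspace{1mm}{\sc Proof.} }{\quad$\blacktriangle$\par\addvspace{1mm}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\On}{\mathrm{On}}\newcommand{\Off}{\mathrm{Off}}
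\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\title{$q$-ary Steiner systems of large girth\\ and without small trades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $q$-analog of Erd\H{o}s's conjecture on sparse Steiner systems, for all parameters. For fixed $q$, $t$, $k$, $g$ and every sufficiently large $n$ satisfying the divisibility conditions, there is a $q$-ary Steiner system $\mathrm S_q(t,k,n)$ in which any $j$ blocks, $2\le j\le g$, span a subspace of dimension at least $(k-t)j+t+1$. This bound is best possible. As an application, we answer a question of Krotov, Mogilnykh, and Potapov: a $q$-ary Steiner system can contain no minimum trade, exactly any prescribed number of them, or exponentially many.
\end{abstract}

\section{Introduction}

In this paper we construct $q$-ary Steiner systems that contain no small dense configurations, and we use them to control the trades that such a system contains.

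The problem is easiest to see for Steiner triple systems. For each $j\ge2$, every large system has $j$ triples on at most $j+3$ points. Configurations of $j$ triples on $j+2$ points are not forced in any obvious way. The smallest one is the Pasch configuration, four triples on six points. It is a \emph{trade}: it can be replaced by four other triples covering the same pairs. Erd\H{o}s \cite{Erdos} conjectured that all these configurations with $j\le g$ can be avoided once the order is large and admissible. After approximate solutions in \cite{BW,GKLO20}, the conjecture was proved by Kwan, Sah, Sawhney, and Simkin \cite{KSSS}. Delcourt and Postle \cite{DP3} extended it to Steiner systems with arbitrary parameters.

A \emph{$q$-ary Steiner system} $\mathrm S_q(t,k,n)$ is a set of $k$-dimensional subspaces of $\mathbb F_q^n$, called blocks, such that each $t$-dimensional subspace lies in exactly one block. The first nontrivial examples with $t\ge2$ were found in \cite{BEOVW}. Keevash, Sah, and Sawhney \cite{KSS} proved that the divisibility conditions suffice for large $n$. Krotov, Mogilnykh, and Potapov \cite{KMP} showed that for $t=k-1$ the minimum size of a trade is $\prod_{i=1}^{k-1}(q^i+1)$, attained by one part of the dual polar graph $D_k(q)$; see also \cite{Krotov}. These trades are the $q$-analogs of the Pasch configuration, and \cite{KMP} asks how many of them an actual system can contain: none, one, few, or many.

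Our main result is that, for all $q$, $t<k$, $g$ and all large admissible $n$, there is an $\mathrm S_q(t,k,n)$ in which
\[
\dim(B_1+\dots+B_j)\ge (k-t)j+t+1
\]
for any distinct blocks $B_1,\dots,B_j$ with $2\le j\le g$. This strengthens the existence theorem of \cite{KSS}, which the proof does not use. For $t\ge2$, such a system has no trade with at most $g$ blocks. We also show that each alternative in the question of \cite{KMP} occurs.

The overall plan follows \cite{DP2,DP3}: build an absorber, replace its blocks by sparse trades (``girth boosters''), and apply a theorem on matchings with forbidden configurations. The obstacle is the supply of sparse trades. For sets they can be obtained by adding new points to designs of smaller strength, an operation with no direct analog for subspaces, while algebraic trades such as those of \cite{KMP} are very dense. We obtain sparse trades from the pigeonhole principle instead. We also need an absorber for subspaces that handles all possible leftovers at once. Its construction adapts ideas from \cite{BKLO,DP2,Keevash,KSS}.

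Section~\ref{s:general} contains the definitions, shows that every small trade forces small girth (Subsection~\ref{s:dense}), and constructs bitrades of large girth (Theorem~\ref{th:trade}). Section~\ref{s:tools} collects known tools in the form we need. In Section~\ref{s:abs} we build the absorber (Theorem~\ref{th:abs}). In Section~\ref{s:main} we prove the main result (Theorem~\ref{th:main}) and apply it to minimum trades (Theorem~\ref{th:min}).

\section{General theory}\label{s:general}

\subsection{Basic definitions}

We fix a prime power $q$ and integers $k>t\ge1$, $g\ge3$. We put $V=\mathbb F_q^n$ and
\[
r=k-t,\qquad K=\gauss kt\ge3,\qquad N=q^n,\qquad D=\gauss{n-t}{r}=\Theta(N^r).
\]
Asymptotic notation refers to $n\to\infty$, and the implied constants may depend on all fixed parameters. We write $a\lesssim b$ for $a\le n^{O(1)}b$, and ``whp'' for ``with probability $1-o(1)$''.

An \emph{$i$-space} is an $i$-dimensional subspace of $V$, and a \emph{block} is a $k$-space. Each $t$-space lies in $D$ blocks. The set of the $K$ $t$-spaces of a block $B$ is denoted by $\partial B$. We identify sets with their characteristic functions and extend $\partial$ linearly to functions on blocks. Let $\Lambda$ be the lattice of integer combinations of the functions $\partial B$.

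A \emph{packing} is a set $\cA$ of blocks no two of which share a $t$-space; we say that it \emph{tiles} the set $\partial\cA$. An $\mathrm S_q(t,k,n)$ is a packing that tiles the set of all $t$-spaces. It can exist only if $n$ is \emph{admissible}, that is, $\gauss{k-i}{t-i}$ divides $\gauss{n-i}{t-i}$ for $0\le i<t$. A \emph{bitrade} is a pair $(\cT_0,\cT_1)$ of disjoint nonempty packings that tile the same set. Each of them is a \emph{trade} and is a \emph{mate} of the other.

The \emph{excess} of a set $\cA$ of blocks with span $\sn\cA$ is
\[
\ex(\cA)=\dim\sn\cA-r|\cA| .
\]
A single block has excess $t$, and a pair $\{B,B'\}$ has excess $2t-\dim(B\cap B')$. A family has \emph{girth greater than $g$} if all its subsets of sizes $2,\dots,g$ have excess greater than $t$; such a family is a packing.

A \emph{circuit} is a set of at least $3$ and at most $g$ blocks that has excess at most $t$, while all its proper subsets of size at least $2$ have excess greater than $t$. Thus circuits are packings, and a packing has girth greater than $g$ if and only if it contains no circuit. A nonempty set of excess less than $t$ is \emph{overfull}. A family is \emph{$G$-thin} if it has no overfull subset of size at most $G$.

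We often use the following count. If $j$, $e$ and $\dim Z$ are bounded, then $O(N^e)$ sets $\cA$ of $j$ blocks satisfy $\dim(Z+\sn\cA)\le\dim Z+e$: choose $e$ vectors, and then choose the blocks in a space of bounded dimension. In particular, for a given $\cA$ and bounded $j$ and $x$,
\begin{equation}\label{eq:count}
\bigl|\{\cC\supseteq\cA: |\cC|=j,\ \ex(\cC)\le x\}\bigr|=O\bigl(D^{\,j-|\cA|}N^{\,x-\ex(\cA)}\bigr).
\end{equation}

\subsection{Trades contain dense sets}\label{s:dense}

\begin{proposition}\label{p:dense}
Let $(\cT_0,\cT_1)$ be a bitrade.

{\rm(i)} If $t\ge2$, then $\ex(\cT_0)\le0$.

{\rm(ii)} If $k=t+1$ and a $(t-1)$-space $J$ lies in a block of $\cT_0$, then some set of at least three blocks of $\cT_0$ through $J$ has excess at most $t$.
\end{proposition}
\begin{proof}
(i) Let $x\ne0$ be a vector of a block of $\cT_0$. It lies in some $B'\in\cT_1$. Suppose that at most $t$ blocks of $\cT_0$ contain $x$. They meet $B'$ in proper subspaces, and $B'$ is not a union of two proper subspaces. So there is a set of at most $t-1$ vectors of $B'$ that lies in none of these blocks. A $t$-space of $B'$ containing this set and $x$ is not covered by $\cT_0$, a contradiction. Hence $x$ lies in at least $t+1$ blocks of $\cT_0$.

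Fix a basis in every block of $\cT_0$ and order the blocks at random. Keep a basis vector of a block if no earlier block contains it. The kept vectors span $\sn{\cT_0}$, and their expected number is at most $k|\cT_0|/(t+1)\le r|\cT_0|$.

(ii) In $V/J$, the blocks through $J$ become two families of pairwise disjoint projective lines covering the same points. Regard the lines as vertices and the points as edges. This gives a simple $(q+1)$-regular bipartite graph. Take three disjoint perfect matchings and a component of their union, with $s\ge3$ vertices on each side.

Vectors representing the $3s$ points of the component satisfy $2s$ linear relations, one for each line, and each relation has three nonzero coefficients. Every point occurs in exactly two relations. By connectivity, a vanishing combination of the relations is determined by one of its coefficients, so the relations have rank at least $2s-1$. The points therefore span at most $s+1$ dimensions, and the $s$ blocks of $\cT_0$ span at most $s+t$.
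\end{proof}

\subsection{Bitrades of large girth}

\begin{theorem}\label{th:trade}
For every $G\ge2$, there is a bitrade $(\cT_0,\cT_1)$ in some finite-dimensional space over $\mathbb F_q$ such that $\cT_0$ and $\cT_1$ have girth greater than $G$ and $\cT_0\cup\cT_1$ is $G$-thin.
\end{theorem}
\begin{proof}
Let $n$ be large and $d=N^{1/(2G)}$. Choose every block independently with probability $d/D$. Whp, $\Theta(dN^t)$ blocks are chosen. For $2\le j\le G$, by (\ref{eq:count}) with $\cA=\emptyset$, the expected number of chosen $j$-sets of excess $t$ is $O(N^td^j)$, and that of overfull $j$-sets is $O(N^{t-1/2})$. Apply Markov's inequality and delete a block from each overfull set. We obtain a $G$-thin family $\cB$ of size $\Theta(dN^t)$ that has $O(N^td^j)$ subsets of size $j$ and excess $t$, for $2\le j\le G$.

Let $s=\lfloor\rho N^t\rfloor$, where $\rho>0$ is a small constant. The expected number of these subsets inside a random $2s$-subset of $\cB$ is
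\[
\sum_{j=2}^G O\bigl(N^td^j(2s/|\cB|)^j\bigr)=O(\rho^2N^t)\le s/2 .
\]
So at least half of the $2s$-subsets of $\cB$ contain an $s$-subset of girth greater than $G$. The number of such $s$-subsets is therefore at least
\[
\frac12\binom{|\cB|}{2s}\Big/\binom{|\cB|-s}{s}
=\frac12\binom{|\cB|}{s}\Big/\binom{2s}{s}
\ge\frac12\Bigl(\frac{|\cB|}{4s}\Bigr)^s=\bigl(\Omega(d)\bigr)^s .
\]
Each of them is a packing, and there are only $2^{O(s)}$ sets of $t$-spaces. Hence two of them, $\cA_0\ne\cA_1$, tile the same set. The pair $(\cA_0\setminus\cA_1,\cA_1\setminus\cA_0)$ is the required bitrade.
\end{proof}

\subsection{Circuits in thin families}

In a thin family, circuits hardly overlap.

\begin{proposition}\label{p:thin}
The following hold for the blocks and circuits of a $4g$-thin family.

{\rm(i)} Two distinct $t$-spaces lie in at most one common block.

{\rm(ii)} Two distinct blocks lie in at most one common circuit.

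{\rm(iii)} If a $t$-space $T$ is not contained in a block $B$, then at most one block through $T$ shares a circuit with $B$.

{\rm(iv)} If $B\ne B'$, then at most $2g$ other blocks share a circuit with each of $B$ and $B'$.
\end{proposition}
\begin{proof}
Two blocks meeting in dimension greater than $t$ form an overfull set, which gives (i).

Let $\cX$ be a subfamily with $|\cX|\le3g$ and $\ex(\cX)=t$. Let $\cC\not\subseteq\cX$ be a circuit that meets $\cX$. Then $\ex(\cC)=t$ and
\[
t\le\ex(\cX\cup\cC)=2t-\bigl(\dim(\sn\cX\cap\sn\cC)-r|\cX\cap\cC|\bigr)\le2t-\ex(\cX\cap\cC).
\]
By the definition of a circuit, it follows that
\begin{equation}\label{eq:glue}
\cX\cap\cC\mbox{ is a single block, equal to }\sn\cX\cap\sn\cC,\quad\mbox{and}\quad\ex(\cX\cup\cC)=t .
\end{equation}
Taking a circuit for $\cX$ gives (ii). It also shows that at most one circuit through $B$ has $T$ in its span. Since circuits are packings, (iii) follows.

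For (iv), take one block as in the statement, and let $\cX$ be the union of its circuits with $B$ and with $B'$. Then $|\cX|\le2g$ and $\ex(\cX)=t$. Suppose that $B''\notin\cX$ shares a circuit $\cC$ with $B$ and a circuit $\cC'$ with $B'$. By (\ref{eq:glue}), $\cC\cap\cX=\{B\}$ and $\cC'\cap\cX=\{B'\}$. So $\cC\ne\cC'$ and $\cC\cap\cC'=\{B''\}$. Now $\cC'$ has at least three blocks and meets $\cX\cup\cC$ in exactly two, contrary to (\ref{eq:glue}).
\end{proof}

\section{Known tools}\label{s:tools}

\subsection{Integral and fractional tilings}

\begin{lemma}\label{l:int}
{\rm(i)} If $n$ is admissible, then the all-one function belongs to $\Lambda$.

{\rm(ii)} There is a constant integer $\Delta\ge2$ with the following property. For every $(k+t)$-space $W$ and every $t$-space $T\subset W$, we have $\Delta\cdot\{T\}=\partial y_{T,W}$ for some integer function $y_{T,W}$ that is supported on the blocks of $W$ and has values $O(1)$.
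\end{lemma}
\begin{proof}
(i) By \cite{RCS}, for every sufficiently large $\lambda$ there is a multiset of blocks covering each $t$-space exactly $\lambda$ times. Subtract the multisets for $\lambda+1$ and $\lambda$.

(ii) The inclusion matrix of the $t$-spaces and $k$-spaces of $W$ is nonsingular~\cite{Kantor}.
\end{proof}

The next lemma is a version of regularity boosting \cite{GKLO23}.

\begin{lemma}\label{l:frac}
Let $U$ be a set of $t$-spaces, and let $\cE$ be a family of blocks $B$ with $\partial B\subseteq U$. Suppose that every $T\in U$ lies in $(1-o(1))D$ blocks of $\cE$, uniformly in $T$. Then $\partial y=U$ for some $y:\cE\to[0,2/D]$.
\end{lemma}
\begin{proof}
Let $\tau(\{T\})$ be the average of $y_{T,W}/\Delta$ over the $\Theta(N^k)$ choices of $W\supset T$, and extend $\tau$ linearly. Then $\partial\tau x=x$. A block lies in $O(N^t)$ spaces $W$, so $\|\tau x\|_\infty=O(\|x\|_\infty/D)$.

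Put $x_0=U-\partial\cE/D$. Let $y_i$ be the restriction of $\tau x_i$ to $\cE$, and put $x_{i+1}=x_i-\partial y_i$. All $x_i$ are supported on $U$, and $\|x_0\|_\infty=o(1)$. For $T\in U$, the value $x_{i+1}(T)$ is the sum of $\tau x_i$ over the $o(D)$ blocks through $T$ outside $\cE$. Hence $\|x_{i+1}\|_\infty\le\|x_i\|_\infty/2$, and $y=\cE/D+\sum_iy_i$ is as required.
\end{proof}

\subsection{Sparse lists and random choices}

From now on, $p=N^{-\varepsilon}$, where $\varepsilon>0$ is a constant with $p^K\ge N^{-1/4}$.

A list of $t$-spaces or of blocks, possibly with repetitions, is \emph{$\theta$-sparse} if every $(t-1)$-space lies in at most $\theta N$ of its members. In this case every $i$-space with $i<t$ lies in $O(\theta N^{t-i})$ members. The list is \emph{sparse} if it is $\theta$-sparse with $\theta\lesssim p$. A sparse family of blocks is \emph{light} if every $t$-space lies in $\lesssim1$ of its members.

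A \emph{random extension} of a subspace $Z$ of $V$ is a uniformly random injective linear map $\psi:Y\to V$ that extends a fixed isomorphism $Y_0\to Z$, where $Y_0\subseteq Y$ are spaces of bounded dimension. For a subspace $E\subseteq Y$ with $\dim(E\cap Y_0)=i$, the image $\psi(E)$ is uniform among the $\Theta(N^{\dim E-i})$ subspaces of its dimension that meet $Z$ in $\psi(E\cap Y_0)$. The $t$-spaces of $\psi(Y)$ not contained in $Z$ are called \emph{new}. They have $i<t$, which gives two facts.
\begin{itemize}
\item[(E1)] The probability that some new $t$-space belongs to a given $\theta$-sparse set is $O(\theta)$.
\item[(E2)] If each member of a $\theta$-sparse list receives a random extension, then a given $t$-space is new in $O(\theta)$ of them on average.
\end{itemize}

For a set $H$ of $t$-spaces, an \emph{$H$-block on $T$} is a block $B\supset T$ with $\partial B\setminus\{T\}\subseteq H$.

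\begin{lemma}\label{l:host}
For every sparse set $X$ of $t$-spaces, there is a $2p$-sparse set $H$ of $t$-spaces, disjoint from $X$, such that $|H|\le2p\gauss nt$ and

{\rm(i)} there are at least $\frac12p^{K-1}D$ $H$-blocks on every $t$-space;

{\rm(ii)} for every $T'$, there are at most $Kp^{K-2}D$ pairs $(T,B)$ such that $B$ is an $H$-block on $T$ and $T'\in\partial B\setminus\{T\}$.
\end{lemma}
\begin{proof}
Include every $t$-space outside $X$ independently with probability $p$. The sparsity and the size follow from Chernoff's bound. By (E1), the number in (i) has mean $(1-o(1))p^{K-1}D$. In (ii) we drop the requirement $T'\in H$, and the resulting number has mean at most $(K-1)p^{K-2}D$.

Both numbers are sums over the blocks through one $t$-space. There are $O(N^i)$ $t$-spaces that meet it in dimension $t-i$, and for $i\ge1$ each of them affects the sum by $O(D/N^i)$. The squares of these effects add up to $O(D^2/N)$. By McDiarmid's inequality, a deviation of $DN^{-1/3}$ has probability $\exp(-\Omega(N^{1/3}))$. A union bound completes the proof.
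\end{proof}

Consider finitely many independent random variables with finite ranges, and fix $h$. A \emph{pattern} is an assignment of values to at least one and at most $h$ of the variables; we also regard it as an event. A \emph{count} is a combination $X=\sum_\sigma w_\sigma1_\sigma$ of indicators of patterns, with $w_\sigma\ge0$. We put
\[
\mu(X)=\mathbb EX,\qquad \mu'(X)=\max_\tau\sum_{\sigma\supseteq\tau}w_\sigma\Pr(\sigma\mid\tau),
\]
where $\tau$ runs over all patterns and $\sigma\supseteq\tau$ means that $\sigma$ extends $\tau$.

\begin{lemma}\label{l:lll}
Suppose that some patterns are declared bad and that, for each variable, the bad patterns involving it have total probability at most $1/(8h)$. Then with positive probability no bad pattern occurs. Conditioned on this event, any $N^{O(1)}$ given counts whp all satisfy
\[
X\le2\mu(X)+n^{O(1)}\mu'(X).
\]
\end{lemma}
\begin{proof}
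Apply the Lov\'asz local lemma with the weights $x_\sigma=2\Pr(\sigma)$. The product of $1-x_\sigma$ over the bad patterns that share a variable with a given pattern is at least $3/4$, so the lemma applies. Moreover, the conditioning multiplies the probability of any event by at most $\prod(1-x_\sigma)^{-1}$, taken over the bad patterns that share a variable with the event \cite{HSS}. For an intersection of $\ell$ patterns, this factor is at most $(4/3)^\ell$.

Without the conditioning, $\mathbb EX^\ell\le(\mu(X)+(1+h\ell)^h\mu'(X))^\ell$. To see this, expand $X^\ell$ and choose the $\ell$ patterns in turn. Each new pattern either uses no earlier variable, or overlaps the earlier ones in one of at most $(1+h\ell)^h$ patterns $\tau$. Take $\ell=n^2$. By Markov's inequality, each count violates the claimed bound with conditional probability at most $(2/3)^{n^2}$.
\end{proof}

\begin{corollary}\label{c:place}
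Consider independent random objects, each occupying a set of $O(1)$ $t$-spaces. Suppose that every $t$-space is occupied $\lesssim p$ times on average, and that each object is unacceptable with probability $o(1)$, uniformly. Then there is an outcome in which all objects are acceptable and the occupied sets are pairwise disjoint and have a sparse union.
\end{corollary}
\begin{proof}
Declare the unacceptable values and the overlapping pairs of values bad. For each $(t-1)$-space, count the occupied $t$-spaces through it. These counts have $\mu\lesssim pN$ and $\mu'=O(1)$.
\end{proof}

\subsection{Matchings with forbidden configurations}

We use the following special case ($\beta=1/4$) of the theorem of Delcourt and Postle on forbidden submatchings with reserves \cite{DP1,DP3}. Related results appear in \cite{GJKKL}.

\begin{lemma}\label{l:dp}
For all $K,g\ge2$, there is $\alpha\in(0,1/4)$ such that the following holds for all sufficiently large $d$. Let $\cH=\cH_1\cup\cH_2$ be a $K$-uniform hypergraph on a disjoint union $U\cup R$, where the edges of $\cH_1$ lie in $U$ and each edge of $\cH_2$ has exactly one vertex in $U$. Let some matchings of $\cH$, of sizes from $2$ to $g$, be declared conflicts. Suppose that:

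{\rm(a)} every vertex of $U$ has degree between $d-d^{3/4}$ and $d$ in $\cH_1$ and at least $d^{1-\alpha}$ in $\cH_2$, and every vertex of $R$ has degree at most $d$;

{\rm(b)} every edge lies in at most $\alpha d^{j-1}\log d$ conflicts of size $j$, for each $j$;

{\rm(c)} each of the following is at most $d^{3/4}$:
\begin{itemize}
\item the number of edges through two given vertices;
\item the number of conflicts containing two given edges;
\item the number of edges through a given vertex $v$ that form a conflict of size $2$ with a given edge not containing $v$;
\item the number of edges that form a conflict of size $2$ with each of two given edges.
\end{itemize}
Then $\cH$ has a matching that covers $U$ and contains no conflict.
\end{lemma}

\section{An absorber}\label{s:abs}

\subsection{Generators modulo $\Delta$}

The idea of choosing generators greedily and repairing the gaps with random copies comes from \cite{KSS,Keevash}. Here the copies are applied one after another.

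\begin{proposition}\label{p:gen}
For every $2p$-sparse set $R$ of $t$-spaces, there is a light family $\cQ$ of blocks such that every $x\in\Lambda$ supported on $R$ is congruent modulo $\Delta$ to an integer combination of the functions $\partial Q$, $Q\in\cQ$.
\end{proposition}
\begin{proof}
In this proof, all functions take values in $\mathbb Z/\Delta\mathbb Z$. Put $\delta=1/(4K(K+1))$ and $m=\gauss nt$. Let $H$ be given by Lemma~\ref{l:host} with $X=\emptyset$, and let $a$ and then $a'$ be sufficiently large integer constants.

\step{Step 1: moving $t$-spaces into $H$.}
Assign an $H$-block $B_T$ on $T$ to as many $t$-spaces $T$ as possible, subject to every member of $H$ lying in at most $\lceil a/p\rceil$ of the sets $B_T^\circ=\partial B_T\setminus\{T\}$. At most $Kmp/a$ members of $H$ attain this bound. If $T$ has no assigned block, then every $H$-block on $T$ contains such a member other than $T$. By Lemma~\ref{l:host}, the number of these $T$ is at most $2K^2m/a\le\delta m/2$.

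\step{Step 2: generating most relations.}
If all $t$-spaces of a block $B$ have assigned blocks, put
\[
\rho(B)=\partial B-\sum_{T\in\partial B}\partial B_T .
\]
This function is supported on the \emph{footprint} $\bigcup_{T\in\partial B}B_T^\circ\subseteq H$ of $B$. We select such blocks one by one, calling a member of $H$ \emph{saturated} once it lies in the footprints of $a'$ selected blocks. We select $B$ whenever its footprint has no saturated member and $\rho(B)$ is not in the group generated by the earlier values of $\rho$. This group at least doubles each time, so at most $|H|\log_2\Delta$ blocks are selected, and at most $K^2|H|\log_2\Delta/a'$ members are saturated.

At the end, call $T$ \emph{regular} if $B_T$ is defined and $B_T^\circ$ has no saturated member. For large $a'$, all but $\delta m$ of the $t$-spaces are regular. Let $\cS$ consist of the selected blocks $B$ and the blocks $B_T$ with $T\in\partial B$. If all $t$-spaces of a block $B$ are regular, then $\rho(B)$ is a combination of the functions $\partial Q$, $Q\in\cS$.

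Every member of $H$ lies in at most $a'$ selected footprints. Hence every $t$-space lies in $O(1)$ blocks of $\cS$. Also, every $(t-1)$-space of a block of $\cS$ lies in a member of the corresponding footprint. Since $H$ is $2p$-sparse, $\cS$ is $O(p)$-sparse.

\step{Step 3: iteration.}
Choose $J=O(n)$ with $2^J>\gauss nk$, and let $\gamma_1,\dots,\gamma_J$ be independent uniformly random elements of $\mathrm{GL}(V)$. Put $X_0=R$ and $X_j=X_{j-1}\cup\gamma_jH$. These sets are $O(np)$-sparse. In round $j$, all objects of Steps 1 and 2 are understood to be moved by $\gamma_j$. Call $T$ \emph{active} in this round if it is regular and $B_T^\circ$ meets at most $n^2$ of the sets $B_{T'}^\circ$ with $T'\in X_{j-1}\setminus\{T\}$.

Given the earlier rounds, a fixed $T$ is inactive with probability at most $2\delta$. Indeed, it fails to be regular with probability at most $\delta$. Otherwise, condition on $\gamma_j^{-1}T$. The set $B_T^\circ$ meets $O(1/p)$ other sets $B_{T'}^\circ$. Each such $T'$ is uniform among the $t$-spaces that meet $T$ in a given dimension less than $t$, so it lies in $X_{j-1}$ with probability $O(np)$. By Markov's inequality, more than $n^2$ of them do so with probability $O(1/n)$.

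Call a block active if all its $t$-spaces are active. Define a linear operator $\Phi_j$ on functions on blocks by
\[
\Phi_jB=0\ \mbox{ if $B$ is active},\qquad
\Phi_jB=B-\sum_{T\in\partial B\ \mathrm{active}}B_T\ \mbox{ otherwise.}
\]
For $x=\partial y$, we have
\[
\partial\Phi_jy=x-\sum_{T\ \mathrm{active}}x(T)\,\partial B_T-\sum_{B\ \mathrm{active}}y(B)\rho(B).
\]
Let $\cQ_j$ consist of $\gamma_j\cS$ and the blocks $B_T$ for the active $T\in X_{j-1}$. If $x$ is supported on $X_{j-1}$, then $\partial\Phi_jy$ is supported on $X_j$ and differs from $x$ by a combination of the functions $\partial Q$, $Q\in\cQ_j$. Every $t$-space lies in $O(n^2)$ blocks of $\cQ_j$, and the $t$-spaces of the added blocks $B_T$ lie in $X_j$. So $\cQ=\bigcup_j\cQ_j$ is light.

Finally, given the earlier rounds, $\Phi_j$ multiplies the size of the support of any function by at most $2\delta K(K+1)=1/2$ in expectation. The expected total size of the supports of $\Phi_J\cdots\Phi_1B$, over all blocks $B$, is thus less than $1$. For some outcome $\Phi_J\cdots\Phi_1=0$, and then $\cQ$ has the required property.
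\end{proof}

\subsection{Gadgets and the absorber}

Fix a bitrade $(\cT_0,\cT_1)$ in a space $Y$, given by Theorem~\ref{th:trade} with parameter $4g+1$, and fix a block $Y_0\in\cT_0$. A \emph{random gadget} at a block $Q$ is a random extension $\psi:Y\to V$ with $\psi(Y_0)=Q$. We put
\[
\On=\psi(\cT_1),\qquad \Off=\psi(\cT_0)\setminus\{Q\}.
\]
The set tiled by $\Off$ is the \emph{body} of the gadget; it consists of new $t$-spaces. The packing $\On$ tiles the body together with $\partial Q$.

For $T\in\partial Q$, let $P_T$ be the block of $\On$ through $T$. By thinness, $P_T\cap Q=T$. So the $K$ sets $\partial P_T\setminus\{T\}$, called \emph{stubs}, are disjoint subsets of the body. Every block of $\On\cup\Off$ has at most one $t$-space outside the body.

\begin{theorem}\label{th:abs}
Let $R$ be a $2p$-sparse set and $X$ a sparse set of $t$-spaces. There are a sparse set $A$, disjoint from $R\cup X$, and a light family $\cF$ of blocks with all their $t$-spaces in $A\cup R$, such that for every $L\subseteq R$ with $L\in\Lambda$, some subfamily of $\cF$ tiles $A\cup L$.
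\end{theorem}
\begin{proof}
\step{Step 1: signed tilings.}
Take $\cQ$ from Proposition~\ref{p:gen}. For each $t$-space $T$ that belongs to $R$ or lies in a block of $\cQ$, choose a $(k+t)$-space $W_T\supset T$. By (E2) and Corollary~\ref{c:place}, we can do this so that the sets of $t$-spaces of $W_T$ other than $T$ are pairwise disjoint and have a sparse union. Adding all blocks of all $W_T$ to $\cQ$ gives a light family $\cQ'$.

If $L\subseteq R$ and $L\in\Lambda$, then $L=\partial y'+\Delta z$, where $y'$ is supported on $\cQ$ with values in $\{0,\dots,\Delta-1\}$, and $z$ is an integer function with $|z|\lesssim1$. By Lemma~\ref{l:int}(ii), $L=\partial y$ for an integer function $y$ on $\cQ'$ with $|y|\le M$, where the integer $M\lesssim1$ does not depend on $L$.

\step{Step 2: an auxiliary hypergraph.}
Put $\nu=M\,\partial\cQ'$. Let $\Gamma$ be the hypergraph whose vertices are $\nu(T)$ copies of each $t$-space $T$. An edge of $\Gamma$ \emph{over} $Q\in\cQ'$ is any choice of one copy of each $T\in\partial Q$. There are no isolated vertices, and there are $\lesssim1$ edges over each $Q$. The identity
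\[
\nu-L=\sum_{Q\in\cQ'}(M-y(Q))\,\partial Q
\]
has nonnegative coefficients. So $\Gamma$ has a matching that covers all vertices except exactly one copy of each $T\in L$.

For every edge of $\Gamma$, take a gadget at the block below it. By (E1), (E2) and Corollary~\ref{c:place}, the bodies can be chosen pairwise disjoint and disjoint from $R\cup X$, with a sparse union $A_1$. Each vertex of $\Gamma$ that is a copy of $T$ now owns one stub $\partial P_T\setminus\{T\}$ for every edge through it. Put these stubs in a linear order.

\step{Step 3: connectors.}
Consider two consecutive stubs of a vertex, coming from blocks $P$ and $P'$. The stubs are disjoint, so $P\cap P'=T$. Choose a uniformly random block $P''$ with $P''\cap(P+P')=T$. Then choose independent random gadgets $\psi$ at $P$ and $\psi'$ at $P'$, each conditioned on having $P''$ as its block $P_T$. The union of the two bodies is the \emph{connector} of the two stubs.

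We have $(P+P'')\cap(P'+P'')=P''$, so $\psi(Y)\cap\psi'(Y)=P''$ with probability $1-O(1/N)$. Call the connector acceptable if this equality holds and the connector avoids $A_1\cup R\cup X$. The two bodies then intersect exactly in $\partial P''\setminus\{T\}$. Therefore $(\On\setminus\{P''\})\cup\Off'$ tiles the connector together with the stub of $P$. Symmetrically, the connector can be tiled together with the stub of $P'$.

Each of $\psi$ and $\psi'$ is distributed as a random gadget conditioned on an event of probability $1-O(1/N)$. The list of all blocks $P$ and $P'$ is sparse, because each of their $(t-1)$-spaces lies in a member of the corresponding stub, and $A_1$ is sparse. By (E1), (E2) and Corollary~\ref{c:place}, all connectors can be chosen acceptable and pairwise disjoint, with a sparse union $A_2$. Put $A=A_1\cup A_2$.

\step{Step 4: tiling $A\cup L$.}
Take the matching of $\Gamma$ from Step 2. For each edge of the matching, tile the body of its gadget by $\Off$. For every other edge, use $\On$ without the blocks $P_T$; this leaves exactly the stubs uncovered. At each matched vertex, exactly one stub is now covered. Each unmatched vertex is a copy of some $T\in L$, and there we cover $T$ together with the first stub by the block $P_T$.

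Now every vertex has exactly one covered stub. Tile each connector of this vertex together with the one of its two stubs that is farther from the covered stub in the linear order. This completes a tiling of $A\cup L$.

Let $\cF$ be the family of all blocks used for at least one $L$. Each member of $A$ lies in $O(1)$ of them, and each member of $R$ in $\lesssim1$. Since $A\cup R$ is sparse, $\cF$ is light.
\end{proof}

\section{$q$-ary Steiner systems of large girth}\label{s:main}

\begin{theorem}\label{th:main}
Fix a prime power $q$, integers $k>t\ge1$ and $g\ge3$, and $\varepsilon>0$. The following hold for all sufficiently large admissible $n$.

{\rm(a)} There is an $\mathrm S_q(t,k,n)$ of girth greater than $g$. The number of such systems is $q^{(1+o(1))(k-t)nb}$, where $b=\gauss nt/\gauss kt$ is the number of blocks.

{\rm(b)} Let $\cP$ be a $q^{-\varepsilon n}$-sparse packing and $Z$ a subspace of dimension at most $g$. There is an $\mathrm S_q(t,k,n)$ system $\cS\supseteq\cP$ such that $\cS\setminus\cP$ has girth greater than $g$ and has no block inside $Z$.
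\end{theorem}
\begin{proof}
We prove (b), which includes the existence claim of (a), and count the systems at the end.

Put $G=4g$. Fix $\eta$ with $0<\eta\le1/(2G)$ and put $d=N^\eta$. Let $\alpha$ be given by Lemma~\ref{l:dp}. Decreasing $\varepsilon$ only weakens the hypothesis on $\cP$, so we may assume that $p=N^{-\varepsilon}$ satisfies $p^K\ge d^{-\alpha/2}$.

With $X=\partial\cP$, let $R$ be the set given by Lemma~\ref{l:host}, and let $A$ and $\cF$ be given by Theorem~\ref{th:abs}. Let $X^*$ be the sparse set consisting of $A\cup R\cup\partial\cP$ and the $t$-spaces of $Z$.

Call a block \emph{clean} if it meets every $Q\in\cF$ in dimension at most $t$. Every $t$-space $T$ lies in $\lesssim D/N$ unclean blocks. Indeed, for each $i\le t$, the blocks of $\cF$ contain $\lesssim N^{t-i}$ $(t+1)$-spaces that meet $T$ in dimension $i$, and each of these lies together with $T$ in $O(D/N^{t+1-i})$ blocks.

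\step{Step 1: the random experiment.}
For each $Q\in\cF$, take an independent random gadget $\psi_Q$ at $Q$. Put $\cG_Q=\On_Q\cup\Off_Q$ and $\cG=\bigcup_Q\cG_Q$. Independently, include every block in a family $\cB$ with probability $2d/D$.

For a nonempty set $\cA$ of at most $G$ blocks, let $\kappa(\cA)=\sum_Q\Pr(\cA\subseteq\cG_Q)$. We split this sum according to the subspace $I=Q\cap\sn\cA$, for which there are $O(1)$ choices; let $i=\dim I$. Each term is $O(N^{i-\dim\sn\cA})$. By thinness of the bitrade, a term is nonzero only if both $\cA$ and $\cA\cup\{Q\}$ have excess at least $t$. The second condition means that $\dim\sn\cA-i\ge r|\cA|$. Since $\cF$ is light, the contribution of a given $I$ is
\begin{equation}\label{eq:cases}
\lesssim
\begin{cases}
p\,D^{-|\cA|} & \mbox{if } i<t,\\
N^{t-\ex(\cA)}D^{-|\cA|} & \mbox{if } i=t,\\
D^{-|\cA|} & \mbox{if } i>t.
\end{cases}
\end{equation}
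In particular, $\kappa(\cA)\lesssim D^{-|\cA|}$.

We claim that, for every clean block $B$ and every $j$,
\begin{equation}\label{eq:gain}
\sum_{\cC}\ \sum_{\emptyset\ne\cA\subseteq\cC\setminus\{B\}}\kappa(\cA)D^{|\cA|}\lesssim pD^{j-1},
\end{equation}
where $\cC$ runs over the circuits of size $j$ containing $B$. By (\ref{eq:count}), there are $O(D^{j-1})$ such circuits, so the terms with $i<t$ are within the bound. Let $i\ge t$.

If $I\subseteq B$, then $i=t$ because $B$ is clean. Two blocks of a circuit share no $t$-space, so $|\cA|\ge2$ and $\ex(\cA)>t$. Thus (\ref{eq:cases}) gains a factor $1/N\le p$.

If $I\not\subseteq B$, then $\sn\cC$ contains some $T\in X^*$ with $T\not\subseteq B$. For each $u=\dim(T\cap B)<t$, there are $\lesssim pN^{t-u}$ choices of $T$, and then $O(D^{j-1}N^{u-t})$ choices of $\cC$. This proves (\ref{eq:gain}).

A \emph{realization} of a set $\cC$ of at most $G$ blocks consists of:
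\begin{itemize}
\item a partition of $\cC$ into a possibly empty \emph{free} part and nonempty \emph{gadget} parts;
\item distinct blocks $Q\in\cF$ assigned to the gadget parts;
\item values of these $\psi_Q$ for which each part lies in its $\cG_Q$.
\end{itemize}
Its pattern prescribes these values and requires the free blocks to lie in $\cB$. By independence and the estimates above, the following hold.
\begin{itemize}
\item[(R1)] The realizations of a given $\cC$ with $a$ free blocks have total probability $\lesssim d^aD^{-|\cC|}$.
\item[(R2)] Let $B$ be clean. Over all circuits $\cC\ni B$, the realizations of $\cC\setminus\{B\}$ with $a$ free blocks and at least one gadget part have total probability $\lesssim pd^a$.
\end{itemize}

\step{Step 2: conditioning the gadgets.}
We apply Lemma~\ref{l:lll} with $h=G$ and three kinds of bad patterns.
\begin{itemize}
\item[(B1)] The body of a gadget meets $X^*$.
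\item[(B2)] The bodies of two gadgets intersect.
\item[(B3)] A circuit, or an overfull set of size at most $G$, is realized with no free blocks and at least two gadget parts, none of the values used being of type (B1).
\end{itemize}
For a given variable $\psi_Q$, the first two kinds have total probability $\lesssim p$ by (E1) and (E2).

For (B3), fix the value of $\psi_Q$ and its part $\cA\subseteq\cG_Q$, for which there are $O(1)$ choices. Let $\cC$ be the realized set. If $\cC$ is overfull, or if it is a circuit and $|\cA|\ge2$, then $\ex(\cC)<\ex(\cA)$. By (\ref{eq:count}) and (R1), the total probability of the completions is $\lesssim1/N$. Otherwise $\cC$ is a circuit and $\cA=\{B\}$. The block $B$ has at most one $t$-space in $X^*$, so it is clean, and (R2) gives $\lesssim p$.

So the lemma applies, and from now on we condition on the absence of bad patterns. Then the bodies are pairwise disjoint and avoid $X^*$, the family $\cG$ is $G$-thin, and every circuit in $\cG$ lies in a single $\cG_Q$. The family $\cB$ keeps its distribution and is still independent of the gadgets.

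\step{Step 3: four counts.}
We show that whp the following statements hold.
\begin{itemize}
\item[(C1)] The union $A'$ of the bodies is sparse.
\item[(C2)] Let $T$ be a $t$-space, and let $\cE$ be either the family of all clean blocks through $T$ or that of all clean $R$-blocks on $T$. Then $\lesssim p|\cE|+D/N$ blocks of $\cE$ form a circuit together with blocks of $\cG$.
\item[(C3)] For every clean $B$ and every $a\ge1$, there are $O(d^a)$ circuits consisting of $B$, $a$ blocks of $\cB$, and possibly some blocks of $\cG$.
\item[(C4)] Every $t$-space lies in $\lesssim1$ blocks of $\cB$ that belong to an inclusion-minimal overfull subset of $\cB\cup\cG$ of size at most $G$.
\end{itemize}
Statement (C1) follows as in Corollary~\ref{c:place}. For the others, we count the corresponding realizations and apply Lemma~\ref{l:lll}. To bound $\mu'$, fix a pattern $\tau$. The blocks supplied by the variables of $\tau$ form a nonempty set $\cA$, for which there are $O(1)$ choices.

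In (C2), we count realizations of $\cC\setminus\{B\}$ without free blocks, where $B\in\cE$ and $\cC\ni B$ is a circuit. By (R2), $\mu\lesssim p|\cE|$. No block of $\cA$ contains $T$, and $\ex(\cA)>t$ if $|\cA|\ge2$. In either case, $\dim(T+\sn\cA)\ge r|\cA|+t+1$. So there are $O(D^{j-|\cA|}/N)$ choices of $\cC$ of size $j$, and $j-|\cA|-1$ of its blocks remain to be realized. By (R1), $\mu'\lesssim D/N$.

In (C3), the realizations without gadget parts contribute $O(D^a)(2d/D)^a=O(d^a)$ to $\mu$, and the others contribute $\lesssim pd^a$ by (R2). If $\cA\cup\{B\}$ is a proper subset of the circuit, its excess is greater than $t$, and the completions contribute $\lesssim d^a/N$. Otherwise the contribution is $O(1)$. So $\mu'=O(1)$.

In (C4), the span of $O(D^j/N)$ overfull sets of size $j$ contains the given $t$-space, so $\mu\lesssim d^G/N\le N^{-1/2}$. If $\cA$ is a proper subset of a minimal overfull set, then $\ex(\cA)\ge t$, and the completions contribute $\lesssim d^G/N$ by (\ref{eq:count}) and (R1). Again $\mu'=O(1)$. This proves (C1)--(C4).

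\step{Step 4: the matching.}
Let $U$ be the set of $t$-spaces outside $A\cup A'\cup R\cup\partial\cP$. Call a block \emph{barred} if it is unclean, lies inside $Z$, or forms a circuit together with blocks of $\cG$. Let $\cE_1$ be the family of unbarred blocks with all $t$-spaces in $U$, and $\cE_2$ the family of unbarred $R$-blocks on members of $U$.

By (E1), (C1) and (C2), every $T\in U$ lies in $(1-o(1))D$ blocks of $\cE_1$. By Lemma~\ref{l:host} and (C2), it lies in at least $\frac14p^{K-1}D$ blocks of $\cE_2$. Lemma~\ref{l:frac} gives $y:\cE_1\to[0,2/D]$ with $\partial y=U$. These objects depend only on the gadgets.

Independently, put each $B\in\cB\cap\cE_1$ into $\cH_1$ with probability $Dy(B)/2$, and each $B\in\cB\cap\cE_2$ into $\cH_2$ with probability $1/4$. We regard a block $B$ as the hypergraph edge $\partial B$. By Chernoff's bound, whp every member of $U$ has degree $d\pm d^{2/3}$ in $\cH_1$ and at least $p^{K-1}d/16$ in $\cH_2$, and every member of $R$ has degree at most $d$.

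Delete from $\cH=\cH_1\cup\cH_2$ all blocks that belong to a minimal overfull set as in (C4). The degrees drop by $\lesssim1$. Since $\cG$ is $G$-thin, $\cH\cup\cG$ is now $G$-thin. Also $\cH\cap\cG=\emptyset$, because every block of $\cG$ contains a member of $A'$.

Declare as conflicts the nonempty sets $\cC\cap\cH$, where $\cC$ is a circuit in $\cH\cup\cG$. They are matchings, and they have size at least $2$ because no block of $\cH$ is barred. We apply Lemma~\ref{l:dp} with $\lceil d+d^{2/3}\rceil$ in place of $d$. Condition (a) follows from the degree estimates, condition (b) from (C3), and condition (c) from Proposition~\ref{p:thin}. We obtain a packing $\cM\subseteq\cH$ that covers $U$ and contains no conflict.

\step{Step 5: completion.}
Put $L=R\setminus\partial\cM$. The set of all $t$-spaces is the disjoint union of $\partial\cP$, $\partial\cM$, $A$, $A'$ and $L$. The first four sets can be tiled; for $A$, use Theorem~\ref{th:abs} with the empty set. So $L\in\Lambda$ by Lemma~\ref{l:int}(i), and some $\cF_L\subseteq\cF$ tiles $A\cup L$. Then
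\[
\cS=\cP\cup\cM\cup\bigcup_{Q\in\cF_L}\On_Q\cup\bigcup_{Q\in\cF\setminus\cF_L}\Off_Q
\]
is an $\mathrm S_q(t,k,n)$. No block of $\cS\setminus\cP$ lies inside $Z$, because the blocks of $\cM$ are unbarred and the bodies avoid $X^*$.

Suppose that $\cS\setminus\cP$ contains a circuit. It cannot meet $\cM$, since $\cM$ contains no conflict. So it lies in $\cG$, hence in one $\cG_Q$, and hence in $\On_Q$ or in $\Off_Q$. Both have girth greater than $g$, a contradiction. This proves (b).

\step{Step 6: counting.}
Let $\cP=\emptyset$. The construction succeeds whp, and all but $O(|\cF|)=o(b)$ blocks of $\cS$ lie in $\cB$. A fixed system has this many blocks in $\cB$ with probability at most $2^b(2d/D)^{(1-o(1))b}$. Hence there are at least $N^{(r-\eta-o(1))b}$ systems of girth greater than $g$, and $\eta$ can be arbitrarily small. Conversely, there are at most $D^b$ systems in total, as one sees by repeatedly choosing the block through the first uncovered $t$-space.
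\end{proof}

\begin{remark}\rm
The bound on the dimension cannot be raised: for fixed $j$ and large $n$, every $\mathrm S_q(t,k,n)$ has $j$ blocks of excess at most $t+1$. Start with one block. If the current set has excess at most $t$, add a new block through a $(t-1)$-space of its span; the excess grows by at most $1$. If the current set has $i$ blocks and excess $t+1$, then its span contains at least $q^{r(i-1)+1}K>iK$ $t$-spaces. Add the block through an uncovered one; the excess does not grow.
\end{remark}

We now turn to the question of \cite{KMP}. A \emph{minimum trade} is a trade with the least possible number of blocks. By \cite{KMP}, for $k=t+1$ there is one inside a $2k$-space.

\begin{theorem}\label{th:min}
Fix $q$, $k>t\ge2$, $g$, an integer $M\ge0$, and $\varepsilon>0$. For all sufficiently large admissible $n$:

{\rm(i)} some $\mathrm S_q(t,k,n)$ contains no trade with at most $g$ blocks, and so differs from every other such system in more than $g$ blocks;

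{\rm(ii)} if $k=t+1$, some $\mathrm S_q(t,k,n)$ contains exactly $M$ minimum trades;

{\rm(iii)} if $k=t+1$, some $\mathrm S_q(t,k,n)$ contains at least $q^{(t-\varepsilon)n}$ pairwise disjoint minimum trades.
\end{theorem}
\begin{proof}
Claim (i) follows from Theorem~\ref{th:main}(a) and Proposition~\ref{p:dense}(i).

(ii) Take minimum trades $\cP_1,\dots,\cP_M$ inside linearly independent $2k$-spaces $Z_1,\dots,Z_M$. Apply Theorem~\ref{th:main}(b) to $\cP=\bigcup\cP_i$ and $Z=\sum Z_i$, with $g$ greater than $\dim Z$ and than the size of a minimum trade. Let $\cT$ be a minimum trade in the resulting system $\cS$.

A block of $\cT\setminus\cP$ is not inside $Z$. Since $t\ge2$, it would contain a $(t-1)$-space $J\not\subseteq Z$. All blocks of $\cT$ through $J$ would lie in $\cS\setminus\cP$, and Proposition~\ref{p:dense}(ii) would contradict the girth. So $\cT\subseteq\cP$. Every block of a mate of $\cT$ is then contained in the union of the $Z_i$, and hence in a single $Z_i$. Thus each nonempty $\cT\cap\cP_i$ is a trade, and by minimality $\cT=\cP_i$ for some $i$.

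(iii) We may assume that $\varepsilon$ is small. Take $\lceil pN^t\rceil$ independent uniformly random copies of a minimum trade, where $p=N^{-\varepsilon}$. Every $t$-space is covered $O(p)$ times on average. By Corollary~\ref{c:place}, for some outcome the copies cover pairwise disjoint sets of $t$-spaces and form a sparse packing. Apply Theorem~\ref{th:main}(b) with $\varepsilon/2$.
\end{proof}

\begin{remark}\rm
A system has $\Theta(q^{tn})$ blocks, so the exponent $t$ in (iii) cannot be increased. The proofs are not constructive, and we give no explicit value for the threshold on $n$, which depends on $q$ as well as on the other parameters.
\end{remark}

\begin{problem}
The systems of Theorem~\ref{th:main} still contain trades of bounded size, namely the packings $\On_Q$; the bound grows with $g$. For $t\ge2$, is there $c>0$ such that for all large admissible $n$ some $\mathrm S_q(t,k,n)$ has no trade with fewer than $q^{cn}$ blocks? Is this true of almost all such systems?
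\end{problem}

\begin{thebibliography}{99}
\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus. Edge-decompositions of graphs with high minimum degree. \emph{Adv. Math.} 288 (2016), 337--385.
\bibitem{BW} T.~Bohman, L.~Warnke. Large girth approximate Steiner triple systems. \emph{J. London Math. Soc.} 100 (2019), 895--913.
\bibitem{BEOVW} M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, A.~Wassermann. Existence of $q$-analogs of Steiner systems. \emph{Forum Math. Pi} 4 (2016), e7.
\bibitem{DP1} M.~Delcourt, L.~Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981.
\bibitem{DP2} M.~Delcourt, L.~Postle. Refined absorption: a new proof of the existence conjecture. arXiv:2402.17855.
\bibitem{DP3} M.~Delcourt, L.~Postle. Proof of the high girth existence conjecture via refined absorption. arXiv:2402.17856.
\bibitem{Erdos} P.~Erd\H{o}s. Problems and results in combinatorial analysis. In \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, vol.~II, Accad. Naz. Lincei, 1976, 3--17.
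\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev. Conflict-free hypergraph matchings. \emph{J. London Math. Soc.} 109 (2024).
\bibitem{GKLO20} S.~Glock, D.~K\"uhn, A.~Lo, D.~Osthus. On a conjecture of Erd\H{o}s on locally sparse Steiner triple systems. \emph{Combinatorica} 40 (2020), 363--403.
\bibitem{GKLO23} S.~Glock, D.~K\"uhn, A.~Lo, D.~Osthus. The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$. \emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{HSS} B.~Haeupler, B.~Saha, A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58 (2011), article 28.
\bibitem{Kantor} W.~M.~Kantor. On incidence matrices of finite projective and affine spaces. \emph{Math. Z.} 124 (1972), 315--318.
\bibitem{Keevash} P.~Keevash. A short proof of the existence of designs. arXiv:2411.18291.
\bibitem{KSS} P.~Keevash, A.~Sah, M.~Sawhney. The existence of subspace designs. arXiv:2212.00870.
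\bibitem{Krotov} D.~S.~Krotov. The minimum volume of subspace trades. \emph{Discrete Math.} 340 (2017), 2723--2731.
\bibitem{KMP} D.~S.~Krotov, I.~Yu.~Mogilnykh, V.~N.~Potapov. To the theory of $q$-ary Steiner and other-type trades. \emph{Discrete Math.} 339 (2016), 1150--1157.
\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney, M.~Simkin. High-girth Steiner triple systems. \emph{Ann. of Math.} 200 (2024), 1059--1156.
\bibitem{RCS} D.~K.~Ray-Chaudhuri, N.~M.~Singhi. $q$-Analogues of $t$-designs and their existence. \emph{Linear Algebra Appl.} 114/115 (1989), 57--68.
\end{thebibliography}
\end{document}
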